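\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rK}{\tilde{K}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Sections of Stiefel varieties and Hopf invariant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge 2$ and $\ell\ge 1$. We prove that, over any field, the projection
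of Stiefel varieties $V_{r+\ell}(\A^n)\to V_r(\A^n)$ has a section only when
$r=n-1$. This gives a short proof of a theorem of S.~Gant, and also settles
the case $\ell=1$, $n-r\equiv 1\pmod{24}$, which that theorem leaves open in
positive characteristic. An explicit formula turns a section into a unital
product on the motivic sphere $\A^{n-r+3}\sm 0$. The argument of Adams and
Atiyah, carried out in algebraic $K$-theory, then forces $n-r+3=4$.
\end{abstract}

\maketitle

\section{Introduction}

For $0\le r\le n$, the \emph{Stiefel variety} $V_r(\A^n)=\GL_n/\GL_{n-r}$
over a field $k$ is the affine variety of pairs $(A,B)$ of $r\times n$
matrices with $AB^T=I_r$. Deleting the top $\ell$ rows of both matrices
defines a morphism
\[
  p\colon V_{r+\ell}(\A^n)\to V_r(\A^n).
\]
M.~Raynaud \cite{Raynaud} raised the problem of deciding when $p$ has a
section. For $r=1$ the answer depends on divisibility properties of $n$; see
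\cite{Raynaud,GW1,GW2}. For $r=n-1$ and $\ell=1$ there is always a section.

The range $r\ge2$ was taken up by S.~Gant \cite{Gant}. He proved that, over
every field, $p$ has no section if $\ell\ge2$, or if $\ell=1$, $r\le n-2$
and $n-r\not\equiv1\pmod{24}$. He excluded the remaining congruence class in
characteristic $0$, by comparison with U.~Suter's work on complex Stiefel
manifolds \cite{Suter}, and expected that it could be excluded in general.
We give one short argument for all of these cases.

\begin{IntroTheorem}[cf.\ Section \ref{sec:sections}]\label{thm:A}
Let $k$ be a field, and let $r\ge2$, $\ell\ge1$ and $n\ge r+\ell$ be
integers. Then $p\colon V_{r+\ell}(\A^n)\to V_r(\A^n)$ has a section over $k$
if and only if $r=n-1$.
\end{IntroTheorem}

Since $\ell\ge2$ implies $r\le n-2$, Theorem \ref{thm:A} contains both parts
of Gant's theorem. In terms of modules, it says that for $2\le r\le n-2$ the
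universal module $P$ with $P\oplus R^r\cong R^n$ has no nonzero free summand
(Corollary \ref{cor:modules}).

The proof in \cite{Gant} transfers a section to truncated projective spaces
and obstructs it there by Adams operations. The transfer requires a motivic
Blakers--Massey theorem, a connectivity estimate based on homotopy purity,
and a stable splitting of $V_2(\A^n)$. Small values of $n-r$ are handled
separately, in part by Steenrod operations. We use none of these steps, and
we do not compute any invariant of a Stiefel variety. Instead, we clear
denominators in a section to obtain a kind of cross product, and insert it
in the formula for the multiplication of split octonions. The result is a
\emph{unital product of rank $m=n-r+3$} (Definition \ref{def:product}),
which is a polynomial form of an $H$-space structure on $\A^m\sm0$. It
remains to prove the following.

\begin{IntroTheorem}[cf.\ Section \ref{sec:K}]\label{thm:B}
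If a unital product of rank $m$ exists over some field, then
$m\in\{1,2,4\}$.
\end{IntroTheorem}

Apart from the formalities of $\A^1$-homotopy theory, the proof uses three
general facts about algebraic $K$-theory: representability, the
$\lambda$-ring structure, and periodicity. Versions of all three are also
used in \cite{Gant}.

The strategy is classical in topology. The passage from a cross product to
a multiplication on a sphere goes back to B.~Eckmann \cite{Eckmann}, and
G.~W.~Whitehead \cite{Whitehead} used Adams's theorem on the Hopf invariant
to rule out sections of real Stiefel manifolds. Our formula
\eqref{eq:mu} is modelled on M.~Zorn's vector matrices \cite{Zorn}. The
proof of Theorem \ref{thm:B} is that of J.~F.~Adams and M.~F.~Atiyah
\cite{AA}, with the square of the generator computed as in
\cite[\S2.3]{Hatcher}. The motivic Hopf construction is studied in
\cite{DI}. In characteristic different from $2$, Theorem \ref{thm:B} also
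follows from the classification of unital products on motivic spheres by
Balderrama, Culver and Quigley \cite{BCQ}, which proceeds by reduction to
topology and is not used here. We claim no novelty for the topological
counterpart of any step. The contribution of this paper is to make the
route work algebraically, in all characteristics at once.

\subsection{Overview}
Section \ref{sec:setup} states the facts we quote. Section
\ref{sec:stiefel}, which is elementary, constructs the product. Theorem
\ref{thm:B} is proved in Section \ref{sec:K}. Section \ref{sec:sections}
deduces Theorem \ref{thm:A} and its consequence for stably free modules.

\section{Setup}\label{sec:setup}

Sections and unital products persist under extension of the base field. In
Sections \ref{sec:setup}--\ref{sec:K} we therefore assume that $k$ is
algebraically closed.

A \emph{space} is a simplicial Nisnevich sheaf on the category of smooth
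$k$-schemes. Unions, quotients and pushouts are formed in sheaves, and
\emph{equivalence}, written $\simeq$, means $\A^1$-weak equivalence. The
$\A^1$-model structure is proper and its cofibrations are the monomorphisms
\cite[\S2, Theorem 3.2]{MV}, so a pushout along an inclusion is a homotopy
pushout. Put $T_m=(\PP^1)^{\wedge m}$. There is a pointed equivalence
$\A^m/(\A^m\sm0)\simeq T_m$ \cite[\S3, Proposition 2.17 and Corollary
2.18]{MV}.

For a pointed space $Y$, let $\rK(Y)$ be the group of maps from $Y$ to
$\Z\times\Gr$ in the pointed $\A^1$-homotopy category, where $\Gr$ is the
infinite Grassmannian. This functor takes cofibre sequences to exact
sequences. For any space $Y$ and subspace $Z$, put $K(Y)=\rK(Y_+)$ and
$K(Y,Z)=\rK(Y/Z)$. If $Y$ is pointed, then $K(Y)=\Z\oplus\rK(Y)$. We quote
the following results.

\begin{enumerate}
\item[(K1)] If $Y$ is a smooth scheme, then $\rK(S^i\wedge Y_+)\cong K_i(Y)$
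for $i\ge0$ \cite[\S4, Theorem 3.13]{MV}; see also \cite[Remark 2]{ST}.

\item[(K2)] The special $\lambda$-ring structure on $K_0$ of smooth schemes
extends to a natural one on $K(Y)$ for all spaces $Y$, and the
multiplication refines to external products
$\rK(Y)\otimes\rK(Z)\to\rK(Y\wedge Z)$ \cite[Theorem 2.3.1 and
\S2.4]{Riou}. In particular, the Adams operations $\psi^j$ are commuting
natural ring endomorphisms of $K(Y)$, and $\psi^2y=y^2-2\lambda^2y$.

\item[(K3)] External multiplication by
$\beta=[\mathcal O(-1)]-1\in\rK(\PP^1)$ is an isomorphism
$\rK(Y)\to\rK(Y\wedge\PP^1)$ for every pointed space $Y$
\cite[\S6.2]{Voevodsky}; see also \cite{PPR}.
\end{enumerate}

For subspaces $Z_1,Z_2\subseteq Y$, the external product and the diagonal
$Y/(Z_1\cup Z_2)\to Y/Z_1\wedge Y/Z_2$ give the usual natural product
\[
  K(Y,Z_1)\otimes K(Y,Z_2)\to K(Y,Z_1\cup Z_2),
\]
which is compatible with the multiplication in $K(Y)$.

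\begin{lemma}\label{lem:spheres}
Let $m\ge1$.
\begin{enumerate}
\item The group $\rK(T_m)$ is infinite cyclic, and $\psi^j$ acts on it as
multiplication by $j^m$. The external product of two generators generates
$\rK(T_m\wedge T_m)$.
\item $\rK(S^1\wedge T_m)\cong k^\times$.
\item $\rK(\A^m\sm0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K1) and (K3), the group $\rK(T_m)$ is freely generated by the $m$th
external power of $\beta$, and $\rK(S^1\wedge T_m)\cong K_1(k)=k^\times$.
The generator pulls back to $\beta_1\cdots\beta_m$ in
$K_0((\PP^1)^m)=\Z[\beta_1,\dots,\beta_m]/(\beta_1^2,\dots,\beta_m^2)$. This
element has infinite order, and $\psi^j\beta_i=(1+\beta_i)^j-1=j\beta_i$.
This proves (1) and (2). For (3), the restriction
$\Z=K_0(\A^m)\to K_0(\A^m\sm0)$ is onto because $\A^m$ is regular.
\end{proof}

\section{Stiefel varieties and unital products}\label{sec:stiefel}

We write $u\cdot u'=\sum u_iu_i'$. For $m\ge1$, put
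\[
  D=\A^m\times\A^m,\qquad Q=\{(u,u')\in D\mid u\cdot u'=1\},\qquad
  U=\A^m\sm0.
\]
Let $\pi\colon D\to\A^m$ be the first projection, and let $e\in Q$ be the
point with $u=u'=(1,0,\dots,0)$.

\begin{definition}\label{def:product}
A \emph{unital product of rank $m$} is a morphism
$\mu\colon D\times D\to\A^m$ such that
\[
  \mu(Q\times Q)\subseteq U\qquad\text{and}\qquad \mu(-,e)=\mu(e,-)=\pi.
\]
\end{definition}

A \emph{normal field} on $V_r(\A^n)$ is a morphism
$g\colon V_r(\A^n)\to\A^n\sm0$ such that $g(A,B)$ is orthogonal to every row
of $B$. A section of $p$ with $\ell\ge1$ supplies one, namely the top row of
its first matrix.

\begin{proposition}\label{prop:product}
Let $2\le r\le n$. If $V_r(\A^n)$ has a normal field, then there is a unital
product of rank $n-r+3$.
\end{proposition}

\begin{proof}
Put $q=n-r+2$. Evaluate the normal field on the block sums
$(A\oplus I_{r-2},B\oplus I_{r-2})$, where $(A,B)\in V_2(\A^q)$. By
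orthogonality its last $r-2$ coordinates vanish, so its first $q$
coordinates form a normal field $f$ on $V_2(\A^q)$.

Now let $A$ and $B$ be arbitrary $2\times q$ matrices, with rows $x,y$ and
$x',y'$ respectively, and put
\[
  \Delta=\det(AB^T)=(x\cdot x')(y\cdot y')-(x\cdot y')(y\cdot x').
\]
Where $\Delta\neq0$, the pair $((AB^T)^{-1}A,B)$ lies in $V_2(\A^q)$. For
$N$ large enough, the coordinates of
\[
  F=\Delta^N f\bigl((AB^T)^{-1}A,\,B\bigr)
\]
are polynomials in $x,y,x',y'$ that are divisible by $\Delta$. Thus $F$ is a
morphism $\A^{4q}\to\A^q$ with
\begin{equation}\label{eq:cross}
  F\cdot x'=F\cdot y'=0,\qquad\text{and}\qquad F=0\iff\Delta=0.
\end{equation}
The first two identities hold everywhere because they hold on the dense open
set $\Delta\ne0$.

Let $m=q+1$, and write a point $((u,u'),(v,v'))$ of $D\times D$ as
\[
  u=(a,x),\quad u'=(a',x'),\quad v=(b,y),\quad v'=(b',y'),
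\]
where $a,a',b,b'$ are scalars. Define
\begin{equation}\label{eq:mu}
  \mu=\bigl(ab-x\cdot y',\ \ ay+b'x+F\bigr).
\end{equation}
If $(u,u')=e$, then $a=1$ and $x=0$, so $F=0$ and $\mu=v$. If $(v,v')=e$,
then $b=b'=1$ and $y=y'=0$, so $F=0$ and $\mu=u$.

Finally, suppose that $\mu$ vanishes at a $k$-point of $Q\times Q$. By
\eqref{eq:cross},
\[
  0=\mu\cdot v'=abb'-b'(x\cdot y')+a(y\cdot y')+b'(x\cdot y')
   =a(v\cdot v')=a.
\]
Hence $x\cdot x'=1$, and the equation $\mu=0$ says that $x\cdot y'=0$ and
$b'x+F=0$. Pairing the last equation with $x'$ gives $b'=0$. Therefore $F=0$
and $y\cdot y'=1$. But now $\Delta=1$, which contradicts \eqref{eq:cross}.
\end{proof}

\section{Algebraic $K$-theory and Adams operations}\label{sec:K}

Fix a unital product $\mu$ of rank $m$. The map $\pi\colon Q\to U$ is a
Zariski-locally trivial bundle of affine spaces. Hence
$\pi\colon(D,Q)\to(\A^m,U)$ is an equivalence on both members of the pair,
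and $D/Q\simeq T_m$.

\subsection{The Hopf construction}

Let $E_1$ and $E_2$ be two copies of $\A^m$, and form the pushouts
\[
  W=(D\times Q)\cup_{Q\times Q}(Q\times D)\subseteq D\times D,
  \qquad Y=E_1\cup_U E_2.
\]
Define $h\colon W\to Y$ to be $\mu\colon D\times Q\to E_1$ on the first
piece and $\mu\colon Q\times D\to E_2$ on the second. These maps agree on
$Q\times Q$, because $\mu(Q\times Q)\subseteq U$. Let $X$ be the pushout
\[
\begin{tikzcd}
  W \arrow[r,"h"] \arrow[d,hook] & Y \arrow[d,hook]\\
  D\times D \arrow[r,"\Phi"] & X,
\end{tikzcd}
\]
with all four spaces pointed by the image of $(e,e)$. Since $D\times D$ is
contractible, $X$ is a mapping cone of $h$. We have
\begin{align}
  W&\simeq(\A^m\times U)\cup_{U\times U}(U\times\A^m)=\A^{2m}\sm0,
    \label{eq:W}\\
  Y&\simeq Y/E_2=E_1/U\simeq T_m, \label{eq:Y}\\
  X/Y&\cong(D\times D)/W\cong(D/Q)\wedge(D/Q)\simeq T_{2m}. \label{eq:XY}
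\end{align}
Here the equivalence in \eqref{eq:W} is induced by $\pi\times\pi$, and the
first isomorphism in \eqref{eq:XY} by $\Phi$.

The cofibre sequence of $h$ gives an exact sequence
\[
  \rK(S^1\wedge Y)\to K(X,Y)\to\rK(X)\to\rK(Y)\to\rK(W).
\]
By Lemma \ref{lem:spheres}, the last group is zero and the first map is a
homomorphism $k^\times\to\Z$. That homomorphism vanishes, because $k^\times$
is divisible. We obtain an exact sequence
\begin{equation}\label{eq:ses}
  0\to K(X,Y)\to\rK(X)\to\rK(Y)\to0,
\end{equation}
whose outer terms are infinite cyclic. The operation $\psi^j$ acts by
$j^{2m}$ on $K(X,Y)$ and by $j^m$ on $\rK(Y)$. Choose $\xi\in\rK(X)$ mapping
to a generator of $\rK(Y)$.

\begin{lemma}\label{lem:square}
The element $\xi^2$ is the image of a generator of $K(X,Y)$.
\end{lemma}

\begin{proof}
Since $E_1$ and $E_2$ are contractible, $\xi$ lifts uniquely to classes
$\xi_1\in K(X,E_2)$ and $\xi_2\in K(X,E_1)$. Their product
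$\xi_1\xi_2\in K(X,Y)$ maps to $\xi^2$. We show that it is a generator.

The identity $\mu(-,e)=\pi$ says that the diagram of pairs
\[
\begin{tikzcd}[column sep=huge]
  (D,Q) \arrow[r,"{w\mapsto(w,e)}"] \arrow[d,"\pi"'] &
    (D\times D,\,Q\times D) \arrow[d,"\Phi"]\\
  (E_1,U) \arrow[r,hook] & (X,E_2)
\end{tikzcd}
\]
commutes. By \eqref{eq:Y}, the class $\xi_1$ restricts to a generator of
$K(E_1,U)$. The left map is an equivalence of pairs, and the top map is a
section of the equivalence of pairs $\pr_1$. Hence
$\Phi^*\xi_1=\pr_1^*\gamma_1$ for a generator $\gamma_1$ of $K(D,Q)$. In the
same way, $\mu(e,-)=\pi$ gives $\Phi^*\xi_2=\pr_2^*\gamma_2$ in
$K(D\times D,D\times Q)$, for a generator $\gamma_2$ of $K(D,Q)$.

It follows that $\Phi^*(\xi_1\xi_2)$ is the external product of $\gamma_1$
and $\gamma_2$ in
\[
  K(D\times D,W)=\rK\bigl((D/Q)\wedge(D/Q)\bigr).
\]
This is a generator by Lemma \ref{lem:spheres}(1). By \eqref{eq:XY}, the map
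$\Phi^*\colon K(X,Y)\to K(D\times D,W)$ is an isomorphism, so $\xi_1\xi_2$
is a generator too.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:ses} and Lemma \ref{lem:square}, the group $K(X)$ is free with
basis $1,\xi,\xi^2$, and there are integers $c,d$ such that
\[
  \psi^2\xi=2^m\xi+c\,\xi^2,\qquad \psi^3\xi=3^m\xi+d\,\xi^2,\qquad
  \psi^j(\xi^2)=j^{2m}\xi^2.
\]
Since $\psi^2\xi\equiv\xi^2$ modulo $2K(X)$, the integer $c$ is odd. The
coefficients of $\xi^2$ in $\psi^3\psi^2\xi=\psi^2\psi^3\xi$ give
$2^md+3^{2m}c=3^mc+2^{2m}d$, that is,
\[
  3^m(3^m-1)\,c=2^m(2^m-1)\,d.
\]
Therefore $2^m$ divides $3^m-1$. If $m\ge3$, then $3$ has order $2^{m-2}$ in
$(\Z/2^m)^\times$. Thus $2^{m-2}$ divides $m$, which forces $m=4$.
\end{proof}

\section{The nonexistence of sections}\label{sec:sections}

Now let $k$ be any field.

\begin{theorem}\label{thm:normal}
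If $2\le r\le n-2$, then $V_r(\A^n)$ has no normal field over $k$.
\end{theorem}

\begin{proof}
We may extend scalars to an algebraic closure of $k$. By Proposition
\ref{prop:product}, a normal field would give a unital product of rank
$n-r+3\ge5$, contrary to Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A section of $p$ gives a normal field on $V_r(\A^n)$, so there is no section
when $r\le n-2$. The only other possibility is $r=n-1$ and $\ell=1$, where
we recall the classical section. For $(A,B)\in V_{n-1}(\A^n)$, define
vectors $a$ and $b$ by
\[
  a\cdot w=\det\begin{bmatrix}w\\B\end{bmatrix},\qquad
  b\cdot w=\det\begin{bmatrix}w\\A\end{bmatrix}
  \qquad\text{for all }w.
\]
Then $a$ is orthogonal to the rows of $B$, and $b$ to the rows of $A$.
Moreover $a\cdot b=\det(AB^T)=1$ by the Cauchy--Binet formula. Placing $a$
above $A$ and $b$ above $B$ defines a section.
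\end{proof}

\subsection{Stably free modules without free summands}

Let $R$ be the coordinate ring of $V_r(\A^n)$, let $(A,B)$ be the
tautological pair of matrices over $R$, and put
$P=\ker(B\colon R^n\to R^r)$. Since $BA^T=I_r$, we have
$P\oplus R^r\cong R^n$. This is the universal stably free module of
\cite{Raynaud}.

\begin{corollary}\label{cor:modules}
Let $k$ be a field and $2\le r\le n-2$. Then $P$ has no nonzero free direct
summand.
\end{corollary}

\begin{proof}
A basis element of such a summand is a unimodular vector in $R^n$ that is
killed by $B$. This is a normal field, so Theorem \ref{thm:normal} applies.
\end{proof}

\end{document}
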